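\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\proof}{\noindent {\it Proof.} \ }
\newcommand{\qed}{\hfill $\Box$ \par \bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LA}{{\mathfrak a}}
\newcommand{\LB}{{\mathfrak b}}
\newcommand{\LG}{{\mathfrak g}}
\newcommand{\LN}{{\mathfrak n}}
\newcommand{\LS}{{\mathfrak s}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}

\numberwithin{equation}{section}

\title{\bf A short proof that solvmanifolds attached to
graded Lie algebras are Einstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

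\begin{document}

\maketitle

\footnotetext{Mathematics Subject Classification (2020):
53C30, 22E25, 53C25.}

\begin{abstract}
In this paper we give a short proof that the nilradical of a parabolic
subalgebra of a real semisimple Lie algebra has a natural Einstein
solvable extension.
Tamaru showed this first for two-step nilradicals and for some
three-step and four-step ones, and later in general.
We treat all steps at once, by summing the squares of the entries of one
skew-symmetric matrix.
The proof uses neither root systems nor the geometry of symmetric spaces.
\end{abstract}

\section{Introduction}

By a {\it solvmanifold} we mean here a simply-connected solvable Lie
group with a left-invariant Riemannian metric.
The structure of Einstein solvmanifolds has been well studied since the
work of Heber (\cite{H}), and a rich source of explicit examples is a
real semisimple graded Lie algebra $\LG = \sum \LG_k$.
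The nilpotent subalgebra $\LN = \sum_{k>0} \LG_k$ carries an inner product
coming from the Killing form, and it has a natural one-dimensional
extension $\R H_0 + \LN$, called the attached solvmanifold.
The purpose of this paper is to show, by a short direct calculation,
that this solvmanifold is always Einstein.

Let us review the earlier proofs.
Extending work of Mori (\cite{M}), Tamaru proved that the attached
solvmanifold is Einstein for every gradation of second kind, and for a list
of gradations of third and fourth kind (\cite[Theorems 8.1 and 9.3]{T1}).
He calculated the Ricci curvature by a recursion on the degree, and studied
$H_0$ by means of the Weyl group.
In \cite[Theorem 5.3]{T2} he removed all restrictions on the gradation.
That proof, the simplest one known to us, embeds the solvmanifold in a
symmetric space of noncompact type, compares the two Ricci tensors using
root spaces and the Weyl group, and then applies the Einstein property of the
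symmetric space.
Kerr and Payne (\cite{KP}) have recently extended this comparison to more
general ambient spaces.
The fact that $\LN$ is a Ricci soliton can also be deduced from the
structure theory of Lafuente and Lauret (\cite{LL}), which rests on
geometric invariant theory.

We need no recursion and no ambient manifold.
For $X \in \LN$, consider the skew-symmetric form on the whole of $\LG$
which sends $(U,V)$ to the inner product of $[U,V]$ with $X$.
Its squared norm is $|X|^2$, by the definition of the Killing form.
It vanishes on $\LN^{\perp} \times \LN^{\perp}$, because $\LN^{\perp}$ is a
subalgebra.
These two facts and the Jacobi identity give
\[
\mathrm{Ric}^{\LN} = -\tfrac14 \, \mathrm{id} + \tfrac12 \ad_{H_0}
\quad \mbox{on $\LN$},
\]
and the Einstein condition follows.
The only curvature result that we quote is the general formula for the Ricci
curvature of a left-invariant metric.

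The theorem is Tamaru's; our contribution is the proof.
The Jacobi identity is used in the same way in \cite[Lemma 4.3]{T1} and
\cite[Lemma 5.2]{T2}, and both of those lemmas exploit the same
skew-symmetry on particular pairs of subspaces.
What appears to be new is to use it once on all of $\LG$, where the total
sum is known in advance.
This step is close in spirit to Kostant's expression of the Laplacian of
$\LN$ by Casimir operators (\cite{Ko}), on which we do not rely.

Sections \ref{pre} and \ref{nil} contain the standard formulae and the
definitions.
The key calculation is in Section \ref{sec-ricci}.
In Section \ref{sec-solv} we prove the main theorem,
Theorem \ref{main}, in the full generality of \cite{T2}.
In Section \ref{sec-cons} we read off the statements of \cite{T1}.

\section{Preliminaries}
\label{pre}

In this section we collect the curvature formulae.
A metric Lie algebra $(\LS, \inner{\,}{})$ is identified with the
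corresponding simply-connected Lie group with its left-invariant metric.
Its {\it mean curvature vector} $H \in \LS$ is defined by
$\inner{H}{Y} = \tr \ad_Y$ for all $Y \in \LS$.

\begin{Prop}[{\cite[Corollary 7.38]{B}}]
\label{besse}
If $\{ F_a \}$ is an orthonormal basis of $\LS$, the Ricci tensor satisfies
\[
\ric(Y,Y) = -\tfrac12 \sum_a |[Y,F_a]|^2 - \tfrac12 \tr (\ad_Y^2)
+ \tfrac14 \sum_{a,b} \inner{[F_a,F_b]}{Y}^2 - \inner{[H,Y]}{Y} .
\]
\end{Prop}

The next formulae are the well-known ones of Alekseevskii (\cite{A}) and
Wolter (\cite{W}).
We include their derivation in the form that we need.

\begin{Prop}
\label{wolter}
Let $\LS = \sum_{k \geq 0} \LS_k$ be an orthogonal decomposition with
$[\LS_k,\LS_l] \subset \LS_{k+l}$.
Assume that $\LS_0$ is abelian and that $\ad_A$ is symmetric for all
$A \in \LS_0$.
Let $\{ E_i \}$ be an orthonormal basis of $\LN := \sum_{k>0} \LS_k$,
and $\ric^{\LN}$ the Ricci tensor of $\LN$.
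Then, for $A \in \LS_0$ and $X \in \LN$,
\begin{align}
\ric^{\LN}(X,X) &= \tfrac14 \sum_{i,j} \inner{[E_i,E_j]}{X}^2
- \tfrac12 \sum_i |[E_i,X]|^2 , \label{eq-nil} \\
\ric(A+X,A+X) &= - \sum_i |[A,E_i]|^2 + \ric^{\LN}(X,X)
- \inner{[H,X]}{X} . \label{eq-solv}
\end{align}
\end{Prop}

\proof
The operator $\ad_X$ raises degrees, so $\tr \ad_X = \tr (\ad_X^2) = 0$.
This gives $H \in \LS_0$ and, by Proposition \ref{besse} for $\LN$,
also (\ref{eq-nil}).
The sums do not depend on the basis, so we take each $E_i$ homogeneous, and
add an orthonormal basis $\{ A_p \}$ of $\LS_0$ to obtain $\{ F_a \}$.
Put $Y := A+X$, $\tau := \sum |[A,E_i]|^2$ and $\rho := \sum |[A_p,X]|^2$.
Since $\ad_A$ preserves degrees and $\ad_X$ raises them, we have
\[
\sum_a |[Y,F_a]|^2 = \rho + \tau + \sum_i |[X,E_i]|^2 , \qquad
\tr (\ad_Y^2) = \tr (\ad_A^2) = \tau .
\]
Since $\inner{[A_p,E_i]}{X} = \inner{E_i}{[A_p,X]}$, we have
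\[
\sum_{a,b} \inner{[F_a,F_b]}{Y}^2
= 2 \rho + \sum_{i,j} \inner{[E_i,E_j]}{X}^2 .
\]
Finally $\inner{[H,Y]}{Y} = \inner{[H,X]}{X}$.
In Proposition \ref{besse} the terms with $\rho$ cancel, and
(\ref{eq-solv}) remains.
\qed

\section{Nilmanifolds attached to graded Lie algebras}
\label{nil}

In this section we define the nilmanifolds, following \cite{T1}.

Let $\LG = \sum_{k \in \Z} \LG_k$ be a real semisimple Lie algebra with a
{\it gradation}, that is, $[\LG_k,\LG_l] \subset \LG_{k+l}$.
We assume $\LG \neq \LG_0$.
Let $B$ be the Killing form, and fix a Cartan involution $\sigma$ with
$\sigma(\LG_k) = \LG_{-k}$ for all $k$; such an involution always exists
(see \cite{KA}).
Then $B_{\sigma}(U,V) := -B(U,\sigma V)$ is a $\sigma$-invariant inner
product on $\LG$.
From now on $|\cdot|$ denotes its norm.

\begin{Def}
{\rm
The {\it attached nilmanifold} is $\LN := \sum_{k>0} \LG_k$ with the inner
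product $B_{\sigma}$.
We fix an orthonormal basis $\{ E_i \}$ of $\LN$ consisting of homogeneous
elements, and put
\[
H_0 := \sum_i [\sigma E_i, E_i] \in \LG_0 .
\]
}
\end{Def}

We use three elementary facts.
First, the invariance of $B$ shows that the adjoint of $\ad_U$ is
$-\ad_{\sigma U}$:
\begin{equation}
\label{eq-adj}
B_{\sigma}([U,V],W) = - B_{\sigma}(V,[\sigma U,W])
\qquad (U,V,W \in \LG).
\end{equation}
Second, $|U|^2 = -\tr (\ad_{\sigma U} \ad_U) = \tr (\ad_U^{\ast} \ad_U)$.
Thus every orthonormal basis $\{ F_a \}$ of $\LG$ satisfies
\begin{equation}
\label{eq-norm}
|U|^2 = \sum_a |[F_a,U]|^2 \qquad (U \in \LG).
\end{equation}
Third, $B(\LG_k,\LG_l) = 0$ for $k+l \neq 0$, since an operator which shifts
degrees has trace zero.
Hence the spaces $\LG_k$ are mutually orthogonal, and
$\LN^{\perp} = \sum_{k \leq 0} \LG_k$ is a subalgebra.

\section{Ricci curvatures of the attached nilmanifolds}
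\label{sec-ricci}

This section contains the main point of the paper.
For a real matrix $M$, we write $\| M \|^2$ for the sum of the squares of
its entries.

\begin{Thm}
\label{key}
For every gradation and every $X \in \LN$,
\[
\ric^{\LN}(X,X) = -\tfrac14 |X|^2 + \tfrac12 B_{\sigma}([H_0,X],X) .
\]
\end{Thm}

\proof
Extend $\{ E_i \}$ to an orthonormal basis $\{ F_a \}$ of $\LG$, and let $M$
be the skew-symmetric matrix with entries
\[
M_{ab} := B_{\sigma}([F_a,F_b],X) = - B_{\sigma}(F_b,[\sigma F_a,X]) .
\]
Its $a$-th row has squared length $|[\sigma F_a,X]|^2$.
Since $\LN^{\perp}$ is a subalgebra orthogonal to $X$, the block form of $M$
with respect to $\LG = \LN + \LN^{\perp}$ is
\[
M = \begin{pmatrix} P & Q \\ -Q^{T} & 0 \end{pmatrix} .
\]
Sum the squared lengths over all rows, using (\ref{eq-norm}) for the
orthonormal basis $\{ \sigma F_a \}$, and then over the upper rows only:
\begin{equation}
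\label{eq-rows}
\| P \|^2 + 2 \| Q \|^2 = |X|^2 , \qquad
\| P \|^2 + \| Q \|^2 = \sum_i |[\sigma E_i,X]|^2 .
\end{equation}
Hence $\| P \|^2 = 2 \sum |[\sigma E_i,X]|^2 - |X|^2$.
But $\| P \|^2$ is the first sum in (\ref{eq-nil}), so
\[
\ric^{\LN}(X,X) = -\tfrac14 |X|^2
+ \tfrac12 \sum_i \left( |[\sigma E_i,X]|^2 - |[E_i,X]|^2 \right) .
\]
The Jacobi identity gives
$[H_0,X] = \sum_i ( [\sigma E_i,[E_i,X]] - [E_i,[\sigma E_i,X]] )$.
By (\ref{eq-adj}), therefore,
\begin{equation}
\label{eq-jacobi}
B_{\sigma}([H_0,X],X)
= \sum_i \left( |[\sigma E_i,X]|^2 - |[E_i,X]|^2 \right) ,
\end{equation}
which finishes the proof.
\qed

\section{Solvmanifolds attached to graded Lie algebras}
\label{sec-solv}

In this section we prove the main theorem.
The solvable extensions are made with elements of the abelian subalgebra
\[
\LA_0 := \{ A \in \LG_0 \mid \sigma A = -A, \ [A,\LG_0] = 0 \} .
\]

\begin{Lem}
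\label{mcv}
We have $B_{\sigma}(H_0,Y) = \tr (\ad_Y |_{\LN})$ for all $Y \in \LG_0$,
and $H_0 \in \LA_0$.
\end{Lem}

\proof
By (\ref{eq-adj}),
$B_{\sigma}([\sigma E_i,E_i],Y) = B_{\sigma}(E_i,[Y,E_i])$,
and summing over $i$ gives the first claim.
Clearly $\sigma H_0 = -H_0$.
For $Y,W \in \LG_0$, the number
$B_{\sigma}([Y,H_0],W) = - B_{\sigma}(H_0,[\sigma Y,W])$
is the trace of a commutator of operators on $\LN$, and so is zero.
Since $[Y,H_0] \in \LG_0$, we obtain $[Y,H_0] = 0$.
\qed

\begin{Def}
{\rm
Let $\LB$ be a subspace of $\LA_0$ containing $H_0$.
We equip the orthogonal sum $\LS := \LB + \LN$ with the inner product
\[
\inner{\,}{} := 2 B_{\sigma} |_{\LB \times \LB}
+ B_{\sigma} |_{\LN \times \LN} ,
\]
and call it an {\it attached solvmanifold}.
}
\end{Def}

The choice $\LB = \R H_0$ gives the solvmanifold of
\cite[Definition 7.1]{T1}, and the choice $\LB = \LA_0$ gives that of
\cite{T2}.

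\begin{Thm}
\label{main}
For every gradation of a real semisimple Lie algebra, every attached
solvmanifold is Einstein, with $\ric = -\frac14 \inner{\,}{}$.
\end{Thm}

\proof
By (\ref{eq-adj}), $\ad_A$ is symmetric for $A \in \LB$, so
Proposition \ref{wolter} applies with $\LS_0 = \LB$ and $\LS_k = \LG_k$
for $k>0$.
By Lemma \ref{mcv}, the mean curvature vector is $H = \frac12 H_0$.
Let $A \in \LB$ and $X \in \LN$.
We have $[A,\LG_0] = 0$ and $[A,\sigma E_i] = -\sigma [A,E_i]$.
Hence (\ref{eq-norm}), applied to $\LG = \LN + \LG_0 + \sigma(\LN)$, yields
\[
\inner{A}{A} = 2 |A|^2 = 4 \sum_i |[A,E_i]|^2 .
\]
Substituting this and Theorem \ref{key} into (\ref{eq-solv}), we obtain
\[
\ric(A+X,A+X) = -\tfrac14 \inner{A}{A} - \tfrac14 \inner{X}{X}
= -\tfrac14 \inner{A+X}{A+X} .
\]
The theorem follows by polarization.
\qed

\section{Consequences}
\label{sec-cons}

The proof is now complete.
In this section we explain how it contains the results of \cite{T1}.
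Let $Z \in \LA_0$ be the {\it characteristic element}, defined by
$\ad_Z = k \cdot \mathrm{id}$ on $\LG_k$.
The gradation is of {\it $\nu$-th kind} if $\nu$ is the largest $k$ with
$\LG_k \neq 0$.

\begin{Prop}
\label{positive}
The operator $\ad_{H_0}$ is positive definite on $\LN$.
In particular $[\LS,\LS] = \LN$.
\end{Prop}

\proof
Let $0 \neq X \in \LN$.
In the proof of Theorem \ref{key}, choose the basis of $\LN^{\perp}$ to
consist of $\{ \sigma E_i \}$ and a basis of $\LG_0$.
The rows of $M$ belonging to $\{ \sigma E_i \}$ contribute
$\sum |[E_i,X]|^2$ to $\| Q \|^2$.
The rows belonging to $\LG_0$ contribute a positive amount, since
$[Z,X] \neq 0$.
Thus $\sum |[E_i,X]|^2 < \| Q \|^2 \leq \sum |[\sigma E_i,X]|^2$ by
(\ref{eq-rows}), and (\ref{eq-jacobi}) gives the claim.
\qed

The examples of \cite{T1} are described by restricted roots.
Let $\LA$ be a maximal abelian subspace of
$\{ U \in \LG \mid \sigma U = -U \}$ containing $Z$.
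Choose simple roots $\alpha_1, \ldots, \alpha_r$ with $\alpha_j(Z) \geq 0$,
and let $H^1, \ldots, H^r \in \LA$ be the dual basis.
The {\it eigenvalue type} lists the eigenvalues of $\ad_{H_0}$ on $\LN$,
rescaled to be coprime positive integers, and their multiplicities.

\begin{Cor}
\label{cor}
The solvmanifold $\R H_0 + \LN$ is Einstein for every gradation of second
kind, and also for every gradation of higher kind.
If the gradation is of $\nu$-th kind and $Z = H^i$, the eigenvalue type is
$(1 < \cdots < \nu \, ; \, \dim \LG_1, \ldots, \dim \LG_{\nu})$.
\end{Cor}

\proof
The first claim is a case of Theorem \ref{main}.
Since $H_0$ commutes with $\LA \subset \LG_0$, maximality gives
$H_0 \in \LA$.
If $Z = H^i$, the root spaces of $\alpha_j$ for $j \neq i$ lie in $\LG_0$,
so $\alpha_j(H_0) = 0$.
Hence $H_0$ is a multiple of $Z$, and a positive one by
Proposition \ref{positive}.
In this case $\LG_1$ generates $\LN$ (\cite{KA}), so none of
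$\LG_1, \ldots, \LG_{\nu}$ is zero.
\qed

The first claim contains \cite[Theorem 8.1]{T1}.
All the three-step and four-step examples in \cite[Theorem 9.3]{T1} have
$Z = H^i$, so they are covered too, and no relation among the numbers
$\dim \LG_k$ has to be checked.
Finally we recover the uniqueness of the extension
(\cite[Theorem 6.3 (3)]{T1}).

\begin{Prop}
Assume that $\LN$ is not abelian and that $\LN$ and $\sigma(\LN)$
generate $\LG$.
Let $0 \neq A \in \LA$ and $c>0$.
If the orthogonal sum $\R A + \LN$, with the inner product
$c B_{\sigma} |_{\R A \times \R A} + B_{\sigma} |_{\LN \times \LN}$,
is Einstein, then $\R A = \R H_0$ and $c=2$.
\end{Prop}

\proof
Let $H \in \R A$ be the mean curvature vector, and put
$W := \frac12 H_0 - H$.
By (\ref{eq-solv}) and Theorem \ref{key}, the symmetric derivation
$\ad_W |_{\LN}$ is a scalar operator.
It is zero because $\LN$ is not abelian.
Since $\sigma W = -W$, the element $W$ also commutes with $\sigma(\LN)$,
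hence with $\LG$.
Thus $W=0$, so $H = \frac12 H_0 \neq 0$ and $\R A = \R H_0$.
The definition of $H$ and Lemma \ref{mcv} now give
$\frac{c}{2} |H_0|^2 = \tr (\ad_{H_0} |_{\LN}) = |H_0|^2$, that is, $c=2$.
\qed

\begin{thebibliography}{99}

\bibitem{A}
D.~V.~Alekseevskii,
Homogeneous Riemannian spaces of negative curvature,
Math. USSR-Sb. {\bf 25} (1975), 87--109.

\bibitem{B}
A.~L.~Besse,
{\it Einstein manifolds},
Ergeb. Math. Grenzgeb. (3) {\bf 10}, Springer, 1987.

\bibitem{H}
J.~Heber,
Noncompact homogeneous Einstein spaces,
Invent. Math. {\bf 133} (1998), 279--352.

\bibitem{KA}
S.~Kaneyuki and H.~Asano,
Graded Lie algebras and generalized Jordan triple systems,
Nagoya Math. J. {\bf 112} (1988), 81--115.

\bibitem{KP}
M.~M.~Kerr and T.~L.~Payne,
Attached submanifolds beyond symmetric spaces,
preprint (2026), arXiv:2601.13461.

\bibitem{Ko}
B.~Kostant,
Lie algebra cohomology and the generalized Borel--Weil theorem,
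Ann. of Math. {\bf 74} (1961), 329--387.

\bibitem{LL}
R.~Lafuente and J.~Lauret,
Structure of homogeneous Ricci solitons and the Alekseevskii conjecture,
J. Differential Geom. {\bf 98} (2014), 315--347.

\bibitem{M}
K.~Mori,
Einstein metrics on Boggino--Damek--Ricci type solvable Lie groups,
Osaka J. Math. {\bf 39} (2002), 345--362.

\bibitem{T1}
H.~Tamaru,
Noncompact homogeneous Einstein manifolds attached to graded Lie algebras,
Math. Z. {\bf 259} (2008), 171--186.
Statement numbers refer to arXiv:math/0610675.

\bibitem{T2}
H.~Tamaru,
Parabolic subgroups of semisimple Lie groups and Einstein solvmanifolds,
Math. Ann. {\bf 351} (2011), 51--66; arXiv:0711.1022.

\bibitem{W}
T.~H.~Wolter,
Einstein metrics on solvable groups,
Math. Z. {\bf 206} (1991), 457--471.

\end{thebibliography}

\end{document}
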